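\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\tilde X}
\newcommand{\Ist}{I_{\rm st}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Exact Fisher information asymptotics for degenerate SDEs with small noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Fisher information distance in the central limit theorem for stochastic differential equations with noise of size $\e$. In dimension one we remove the negative moment hypothesis from a theorem of Dung and Hang: whenever the limiting variance $\beta_t^2$ is positive, the distance is at most $Ct\e^2/\beta_t^2$. We compute the exact coefficient of $\e^2$, and we show that neither the bound nor the regularity required of the coefficients can be improved. In higher dimensions, an invertible limiting covariance suffices for autonomous real analytic coefficients, but not for $C^\infty$ ones. For $C^2$ coefficients it suffices when its condition number is integrable in time. We also treat additive functionals and expansions of every order.
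\end{abstract}

\section{Introduction}
Let $F$ be a random vector in $\R^d$ with a density $p_F\in W^{1,1}_{\rm loc}$, and let $\rho_F=\nabla p_F/p_F$ be its score. For a centered normal vector $N$ with invertible covariance $\Sigma$, the Fisher information distance and its scale-free version are
$$I(F\|N):=E|\rho_F(F)+\Sigma^{-1}F|^2,\qquad \Ist(F\|N):=I(\Sigma^{-1/2}F\,\|\,\Sigma^{-1/2}N).$$
Both are $+\infty$ if $F$ has no such density. Their ratio $\Ist/I$ lies between the extreme eigenvalues of $\Sigma$. By the logarithmic Sobolev and Pinsker inequalities, $\Ist$ controls the relative entropy and the squared total variation distance.

For sums of independent variables, rates of convergence in this distance were obtained by Johnson and Barron \cite{JB}, and an Edgeworth-type expansion by Bobkov, Chistyakov and G\"otze \cite{BCG}. Nonlinear statistics are treated in \cite{Dung}. Nourdin and Nualart \cite{NN} used Malliavin calculus to bound the distance on a fixed Wiener chaos. Dung and Hang \cite{DH} extended their method and applied it, for $d=1$, to
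\begin{equation}\label{sde}
X_{\e,t}=X_0+\int_0^tb(s,X_{\e,s})ds+\e\int_0^t\sigma(s,X_{\e,s})dB_s,\qquad t\in[0,T],\ \e\in(0,1),
\end{equation}
with $X_0$ deterministic. Let $x_t$ be the solution for $\e=0$. Then $\X_{\e,t}:=(X_{\e,t}-x_t)/\e$ converges to a centered normal variable $U_t$, whose variance we denote by $\beta_t^2$. Theorem 4.1 of \cite{DH} states that, for coefficients with two bounded derivatives in $x$,
\begin{equation}\label{old}
I(\X_{\e,t}\|U_t)\le Ct^4\Big(\frac{1+\mathcal N^2}{\beta_t^4}+\mathcal N^4\Big)\e^2,\qquad
\mathcal N:=\Big(E\Big[\Big(\int_0^t\sigma^2(r,X_{\e,r})dr\Big)^{-p_0}\Big]\Big)^{1/p_0},
\end{equation}
provided that $\mathcal N<\infty$ for some $p_0>16$. Since $\mathcal N$ depends on $\e$, this gives a rate only after $\mathcal N$ has been bounded. In \cite{DH} this is done when $\sigma(0,X_0)\ne0$ and $\sigma$ is H\"older continuous in time. That paper also derives a lower bound from the total variation distance, which does not identify the limit of $\e^{-2}I$.

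Liu and Yu \cite{LY} proved analogous upper and lower bounds for scalar distribution dependent equations with fractional noise. For additive elliptic noise, Sanz-Alonso and Stuart \cite{SS} bounded the relative entropy of the Gaussian approximation with respect to the true law. Small noise expansions of densities and expectations go back to Watanabe \cite{Wat} and Yoshida \cite{Yos}. They rest on uniform non-degeneracy of the Malliavin matrix, or on discarding a rare event. The Fisher information does not allow the latter, because an arbitrarily rare event can make it infinite.

Our first purpose is to settle the one-dimensional problem. Theorem \ref{T1} shows that, as soon as $\beta_t>0$, which is needed for the distance to be defined,
$$I(\X_{\e,t}\|U_t)\le \frac{Ct}{\beta_t^2}\,\e^2,\qquad
\lim_{\e\to0}\frac{I(\X_{\e,t}\|U_t)}{\e^2}=\frac{m_t^2}{\beta_t^4}+\frac{k_t^2}{2\beta_t^8},$$
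with explicit integrals $m_t$ and $k_t$. The coefficients are merely measurable in time, and $\sigma$ may vanish anywhere. The factor $t/\beta_t^2$ is optimal, whereas \eqref{old} gives at best its fourth power.

Our second purpose is to find out what survives for $d\ge2$. The statement without extra hypothesis holds for autonomous real analytic coefficients (Theorem \ref{T2}) and fails for autonomous $C^\infty$ coefficients (Theorem \ref{T5}). For $C^2$ coefficients we prove it when the condition number of the limiting covariance is integrable in time, which is automatic for $d=1$. For $d\ge2$ our conditions are sufficient; we do not characterize the equations for which the conclusion holds.

Section 2 lists the tools we use. Section 3 gives a general bound and a general limit theorem for the score. Section 4 contains the results on \eqref{sde} and their proofs. The small ball estimate that removes the hypothesis on $\mathcal N$ is in the Appendix.

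\section{Preliminaries}
Our reference for Malliavin calculus is \cite{Nua}. Let $B$ be a $d'$-dimensional Brownian motion, $\mathfrak H=L^2([0,T];\R^{d'})$, and $B(h)$ the Wiener integral of $h\in\mathfrak H$. We write $D$ for the derivative, $\delta$ for the divergence, and $\|\cdot\|_{k,p}$ for the norm of $\DD^{k,p}$. The class $\mathcal S$ consists of the variables $g(B(h_1),\dots,B(h_n))$ with $g\in C_b^\infty$. All Hilbert and Hilbert--Schmidt norms are denoted by $|\cdot|$, and $\|G\|_p=(E|G|^p)^{1/p}$. Recall that $\|\delta(u)\|_p\le c_p\|u\|_{1,p}$ for $p>1$. The least eigenvalue of a symmetric matrix $A$ is $\lambda(A)$.

Let $\Gamma_F=(\langle DF^i,DF^j\rangle)_{i,j\le d}$. We call $F$ \emph{non-degenerate} if $F\in\DD^{2,p}$ and $\Gamma_F^{-1}\in L^p$ for all $p<\infty$. In that case $u^i:=\sum_j(\Gamma_F^{-1})_{ij}DF^j$ belongs to every $\DD^{1,p}(\mathfrak H)$, and
\begin{equation}\label{ibp}
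E[\partial_ig(F)G]=E[g(F)\delta(Gu^i)],\qquad g\in C_b^1,\ G\in\mathcal S;
\end{equation}
see \cite[Section 2.1]{Nua}. Taking $G=1$ shows that $p_F\in W^{1,1}$ and
\begin{equation}\label{score}
\rho_F(F)=-E[\delta(u)\mid F].
\end{equation}
For any square integrable $F$, the distance $I(F\|N)$ is finite if and only if $\rho_F(F)$ exists and lies in $L^2$, and then
\begin{equation}\label{dual}
|E[\partial_ig(F)]|\le\|\rho_F(F)\|_2\,\|g\|_\infty,\qquad g\in C_b^1 .
\end{equation}

We also use Norris's lemma (\cite{Nor}, \cite[Lemma 2.3.2]{Nua}) in the following form. Let $dy=a\,ds+u\cdot dB$ and $da=\alpha\,ds+\eta\cdot dB$ be real It\^o processes on $[0,t]$ with deterministic initial values. Suppose that $\sup_{s\le t}(|a|+|u|+|\alpha|+|\eta|)$ has moments of all orders. Then for every $n$
\begin{equation}\label{norris}
P\Big(\int_0^ty^2ds<h^9,\ \int_0^t(a^2+|u|^2)ds\ge h\Big)\le Ch^n,\qquad 0<h<1,
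\end{equation}
where $C$ depends only on $n,t,d'$ and on bounds for these moments.

\section{General Fisher information bounds and limits}
In this section $e_1,\dots,e_d$ are orthonormal in $\mathfrak H$ and $Z=(B(e_1),\dots,B(e_d))$. The first result is a vector form of the argument of \cite{NN,DH}, adapted to perturbations of $Z$.

\begin{theorem}\label{G1}
If $F=Z+R$ is non-degenerate, then
$$\sqrt{I(F\|Z)}\le c_d\,(1+\|\Gamma_F^{-1}\|_{12})^2(1+\|R\|_{2,12})^3\,\|R\|_{2,12}.$$
\end{theorem}
\begin{proof}
Since $\delta(e)=Z$, formula \eqref{score} gives
\begin{equation}\label{rel}
\rho_F(F)+F=E[R-\delta(u-e)\mid F],\qquad u-e=\Gamma_F^{-1}\big(DR-(\Gamma_F-\Id)e\big),
\end{equation}
where $(\Gamma_F-\Id)_{ij}=\langle DR^i,e_j\rangle+\langle e_i,DR^j\rangle+\langle DR^i,DR^j\rangle$. Put $a=|DR|+|D^2R|$. Using $D\Gamma_F^{-1}=-\Gamma_F^{-1}(D\Gamma_F)\Gamma_F^{-1}$, we get
$$|u-e|+|D(u-e)|\le c_d(1+|\Gamma_F^{-1}|)^2(1+a)^3a .$$
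The claim follows from the continuity of $\delta$ and H\"older's inequality with six factors.
\end{proof}

This proof discards the conditional expectation in \eqref{rel}. To find the exact constant we have to pass to the limit in it.

\begin{theorem}\label{G2}
Let $F_\e=Z+\e R_\e$, $0<\e<\e_0$. Suppose that, for every $p$, $R_\e$ is bounded in $\DD^{2,p}$ and $\Gamma_{F_\e}^{-1}$ is bounded in $L^p$. Suppose also that $R_\e\to R$ in $\DD^{2,2}$, where the components of $R-ER$ lie in the second Wiener chaos. Set
\begin{equation}\label{mutau}
\mu=ER,\qquad c_{ijk}=\Cov(R^i,Z^jZ^k),\qquad \tau_{ijk}=c_{ijk}+c_{jki}+c_{kij}.
\end{equation}
Then, in $L^2$ as $\e\to0$,
\begin{equation}\label{scorelim}
\e^{-1}\big(\rho_{F_\e}(F_\e)+F_\e\big)^i\longrightarrow\mu_i+\frac12\sum_{j,k}\tau_{ijk}(Z^jZ^k-\delta_{jk}).
\end{equation}
In particular $\e^{-2}I(F_\e\|Z)\to|\mu|^2+\frac12|\tau|^2$.
\end{theorem}
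\begin{proof}
\emph{Step 1.} By \eqref{rel}, the left side of \eqref{scorelim} is $E[W_\e^i\mid F_\e]$, where $W_\e=R_\e-\delta((u_\e-e)/\e)$. By H\"older's inequality, $R_\e\to R$ in every $\DD^{2,p}$. Hence, in every $\DD^{1,p}$, $(\Gamma_{F_\e}-\Id)/\e$ converges and $\Gamma_{F_\e}^{-1}\to\Id$. By \eqref{rel}, $W_\e$ converges in $L^2$ to some $W$.

\emph{Step 2.} We claim that $E[G\mid F_\e]\to E[G\mid Z]$ in $L^2$ for every $G\in L^2$. By density we may take $G\in\mathcal S$. Then $E[G\mid Z]=\phi(Z)$ with $\phi\in C_b^\infty$, and
$$\|E[\phi(Z)\mid F_\e]-\phi(Z)\|_2\le\|\phi(F_\e)-\phi(Z)\|_2\to0 .$$
So we may also assume that $E[G\mid Z]=0$.

We use a smoothing argument in the spirit of \cite{NP}. By \eqref{ibp},
$$|E[G(g(F_\e+y)-g(F_\e))]|\le C|y|\,\|g\|_\infty,\qquad y\in\R^d,\ g\in C_b^1,$$
with $C$ independent of $\e$. This bounds the total variation of a signed measure, so it holds for all bounded Borel $g$. Choose $g$ with $g(F_\e)=E[G\mid F_\e]$ and $\|g\|_\infty\le\|G\|_\infty$. The function $g_\eta(x)=Eg(x+\eta Z)$ is Lipschitz with constant $C/\eta$, and $E[Gg_\eta(Z)]=0$. Therefore
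$$E[g(F_\e)^2]=E[Gg(F_\e)]\le C\eta+|E[G(g_\eta(F_\e)-g_\eta(Z))]|\le C(\eta+\e/\eta).$$
The choice $\eta=\sqrt\e$ proves the claim. With Step 1, it gives $E[W_\e\mid F_\e]\to E[W\mid Z]$ in $L^2$.

\emph{Step 3.} Write $\partial_i^*g=z_ig-\partial_ig$. We have $E[R^j\mid Z]=r_j(Z)$, where $r_j=\mu_j+\frac12\sum_{k,l}c_{jkl}\partial_k^*\partial_l^*1$. For $g\in C_c^\infty$ we have $E[\partial_i^*g(Z)]=0$, so
$$E[W_\e^ig(F_\e)]=\e^{-1}E[\partial_i^*g(F_\e)]\longrightarrow\sum_jE[\partial_j\partial_i^*g(Z)\,r_j(Z)]=E\Big[g(Z)\sum_j\partial_i\partial_j^*r_j(Z)\Big].$$
Thus $E[W^i\mid Z]=\sum_j\partial_i\partial_j^*r_j(Z)$. By the rule $\partial_i\partial_j^*=\partial_j^*\partial_i+\delta_{ij}$, this is the right side of \eqref{scorelim}. Its second moment is $\mu_i^2+\frac12\sum_{j,k}\tau_{ijk}^2$.
\end{proof}

\section{Exact Fisher information asymptotics for small noise SDEs}
We consider \eqref{sde} in $\R^d$, with a $d\times d'$ matrix $\sigma$ whose columns are $\sigma_1,\dots,\sigma_{d'}$. Primes denote derivatives in $x$. The first three assumptions below are those of \cite{DH}, except that we ask $f''$ to be continuous.
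\begin{itemize}
\item[$(A_1)$] $b$ and $\sigma$ are measurable, and $|b(t,x)|+|\sigma(t,x)|\le L(1+|x|)$.
\item[$(A_2)$] $b$ and $\sigma$ are $C^2$ in $x$, and $|b'|,|b''|,|\sigma'|,|\sigma''|\le L$.
\item[$(A_3)$] $f:[0,T]\times\R\to\R$ is measurable and $C^2$ in $x$; $f,f',f''$ grow at most polynomially, uniformly in $t$; and $\inf f'>0$.
\item[$(A_4)$] $b$ and $\sigma$ are $C^\infty$ in $x$, and each derivative of order at least one is bounded on $[0,T]\times\R^d$.
\end{itemize}
Assumptions $(A_1)$ and $(A_2)$ are in force unless stated otherwise. A constant is \emph{structural} if it depends only on $d,d',L,T$ and an upper bound for $|X_0|$.

A bar denotes evaluation along the deterministic path, as in $\bar\sigma_s=\sigma(s,x_s)$. Let $\Phi_{s,t}$ solve $\partial_t\Phi_{s,t}=\bar b'_t\Phi_{s,t}$, $\Phi_{s,s}=\Id$, and put
$$U_t=\int_0^t\Phi_{s,t}\bar\sigma_sdB_s,\qquad
V_t=\frac12\int_0^t\Phi_{s,t}\bar b''_s[U_s,U_s]ds+\int_0^t\Phi_{s,t}\bar\sigma'_s[U_s]dB_s .$$
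The components of $V_t-EV_t$ lie in the second chaos. Let $\Sigma_t$ be the covariance matrix of $U_t$. For $d=1$ we have $\Phi_{s,t}=\exp\int_s^t\bar b'_udu$ and $\Sigma_t=\beta_t^2$.

\begin{theorem}\label{T1}
Let $d=d'=1$. There are structural constants $C,C'$ such that, for all $\e\in(0,1)$ and all $t\le T$ with $\beta_t>0$,
\begin{equation}\label{main}
I(\X_{\e,t}\|U_t)\le\frac{C\e^2}{\beta_t^4}\int_0^t\beta_s^2ds\le\frac{C't}{\beta_t^2}\,\e^2 .
\end{equation}
Moreover,
\begin{equation}\label{mainlim}
\lim_{\e\to0}\frac{I(\X_{\e,t}\|U_t)}{\e^2}=\frac{m_t^2}{\beta_t^4}+\frac{k_t^2}{2\beta_t^8},
\end{equation}
where
$$m_t=\frac12\int_0^t\Phi_{s,t}\,\bar b''_s\beta_s^2\,ds,\qquad
k_t=3\int_0^t\Phi_{s,t}^3\,\beta_s^2\big(\bar b''_s\beta_s^2+2\bar\sigma_s\bar\sigma'_s\big)ds .$$
\end{theorem}

\begin{rem}\label{R1}
(i) The distance has exact order $\e^2$ if and only if $(m_t,k_t)\ne(0,0)$. The factor $t/\beta_t^2$ cannot be improved. For $b=0$, $\sigma(x)=x$ and $0<X_0\le1$, we have $\beta_t^2=X_0^2t$ and the limit is $\frac92\,t/\beta_t^2$. For $b=1$, $\sigma(x)=x$ and $X_0=0$, we have $\beta_t^2=t^3/3$ and the limit is $\frac{54}{25}\,t/\beta_t^2$.

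(ii) Jensen's inequality and \eqref{Ea} below give $\mathcal N\ge c/\beta_t^2$. So the right side of \eqref{old} is at least $c(t/\beta_t^2)^4\e^2$, while $t/\beta_t^2$ is always bounded below. In the second example \eqref{old} gives at best $\e^2t^{-8}$, and the true order is $\e^2t^{-2}$. To compare \eqref{mainlim} with the lower bound in \cite[Theorem 4.2]{DH}, the latter should be read for $\Ist=\beta_t^2I$, since the total variation distance is scale invariant.

(iii) The bound \eqref{main} remains true if $b'$ and $\sigma'$ are only bounded by $L$ and $L$-Lipschitz in $x$. Indeed, $I(F\|U_t)\le M^2$ is equivalent to
$$|E[\beta_t^{-2}Fg(F)-g'(F)]|\le M\|g(F)\|_2\qquad\text{for all }g\in C_c^\infty .$$
Coefficients mollified in $x$ satisfy $(A_1)$--$(A_2)$ with $2L$, and they converge uniformly together with their first derivatives. Hence $\X_{\e,t}$ converges in $L^2$, $\beta_s$ converges uniformly, and the inequality passes to the limit.
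\end{rem}

In general dimension, define
$$\kappa_s=\frac{\tr\Sigma_s}{\lambda(\Sigma_s)}\in[1,\infty]\ \text{ if }\Sigma_s\ne0,\qquad\kappa_s=0\ \text{ if }\Sigma_s=0,\qquad K_t=\int_0^t\kappa_sds .$$
If $d=1$, then $K_t\le t$. In any dimension, $K_T<\infty$ if $\sigma$ is continuous at the single point $(0,X_0)$ and has rank $d$ there.

For autonomous smooth coefficients, let $\mathcal W_0=\{\sigma_1,\dots,\sigma_{d'}\}$. Let $\mathcal W_{n+1}$ consist of the fields $W$, $[b,W]$ and $[\sigma_j,W]$ with $W\in\mathcal W_n$, where $[b,W]=W'b-b'W$. \emph{H\"ormander's condition at $X_0$} means that $\{W(X_0):W\in\mathcal W_\ell\}$ spans $\R^d$ for some $\ell$.

\begin{theorem}\label{T2}
Let $d,d'\ge1$ and let $\Sigma_t$ be invertible.

{\rm(a)} If $K_t<\infty$, then $\e^{-2}\Ist(\X_{\e,t}\|U_t)$ is bounded on $(0,1)$. Moreover, with structural constants $c,C,C'>0$,
\begin{equation}\label{multi}
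\Ist(\X_{\e,t}\|U_t)\le\frac{C\e^2}{\lambda(\Sigma_t)}\int_0^t\tr\Sigma_s\,ds\le C'\e^2K_t\qquad\text{whenever }\e^2K_t\le c .
\end{equation}

{\rm(b)} Assume one of the following:
\begin{itemize}
\item[\rm(i)] $K_t<\infty$;
\item[\rm(ii)] $b,\sigma$ are autonomous, satisfy $(A_4)$, and satisfy H\"ormander's condition at $X_0$;
\item[\rm(iii)] $b,\sigma$ are autonomous, satisfy $(A_4)$, and are real analytic.
\end{itemize}
Define $\mu,\tau$ by \eqref{mutau} with $Z=\Sigma_t^{-1/2}U_t$ and $R=\Sigma_t^{-1/2}V_t$. Then $F_\e=\Sigma_t^{-1/2}\X_{\e,t}$ satisfies \eqref{scorelim}, and
$$\lim_{\e\to0}\e^{-2}\Ist(\X_{\e,t}\|U_t)=|\mu|^2+\tfrac12|\tau|^2 .$$
\end{theorem}

The negative moment hypothesis can also be removed from the result on additive functionals, \cite[Theorem 4.3]{DH}.

\begin{theorem}\label{T3}
Let $d=d'=1$ and assume $(A_3)$. Put
$$\tilde Y_{\e,t}=\frac1\e\int_0^t\big(f(s,X_{\e,s})-\bar f_s\big)ds,\quad
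\hat U_t=\int_0^t\bar f'_sU_sds,\quad \hat V_t=\int_0^t\big(\bar f'_sV_s+\tfrac12\bar f''_sU_s^2\big)ds,$$
and $\gamma_t^2=E\hat U_t^2$. If $\gamma_t>0$, then $I(\tilde Y_{\e,t}\|\hat U_t)\le Ct\e^2/\gamma_t^2$ for all $\e\in(0,1)$, with $C$ independent of $t$ and $\e$, and
$$\lim_{\e\to0}\frac{I(\tilde Y_{\e,t}\|\hat U_t)}{\e^2}=\frac{(E\hat V_t)^2}{\gamma_t^4}+\frac{9\Cov(\hat V_t,\hat U_t^2)^2}{2\gamma_t^8}.$$
\end{theorem}

For smooth coefficients there is a counterpart of the expansion in \cite{BCG}. In particular, the rate improves to $O(\e^4)$ when the leading constant vanishes.

\begin{theorem}\label{T4}
In the setting of Theorem \ref{T1} or Theorem \ref{T2}{\rm(b)}, assume $(A_4)$. There are numbers $c_1,c_2,\dots$ such that, for every $n$,
$$\Ist(\X_{\e,t}\|U_t)=c_1\e^2+c_2\e^4+\dots+c_n\e^{2n}+O(\e^{2n+2})\qquad\text{as }\e\to0 .$$
\end{theorem}

The last theorem gives three limits to any further improvement. The Lipschitz condition in Remark \ref{R1}(iii) cannot be replaced by any weaker modulus. Theorem \ref{T2}(b) is false for $C^\infty$ coefficients without an extra condition. The range of $\e$ in \eqref{multi} is optimal up to the value of $c$.

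\begin{theorem}\label{T5}
{\rm(a)} Let $\omega$ be increasing and concave, with $\omega(0+)=0$ and $\omega(h)/h\to\infty$ as $h\to0$. For $d=d'=1$ and $T=2$ there are bounded measurable $b,\sigma$, with $b',\sigma'$ bounded and
$$|b'(t,x)-b'(t,y)|+|\sigma'(t,x)-\sigma'(t,y)|\le C\omega(|x-y|),$$
such that $\beta_2>0$ and $I(\X_{\e,2}\|U_2)=\infty$ for every $\e\in(0,1)$. One can require either that $b=0$ or that $\sigma$ does not depend on $x$.

{\rm(b)} For $d=2$ there are autonomous $b,\sigma\in C_b^\infty$ such that, for all $t>0$ and $\e\in(0,1)$, $\Sigma_t$ is invertible and $I(\X_{\e,t}\|U_t)=\infty$.

{\rm(c)} Fix $\e\in(0,1)$, $d=d'=2$, $L=2$, $T=1$ and $X_0=0$. The supremum of $\Ist(\X_{\e,t}\|U_t)$ over all coefficients and times with $0<\e^2K_t\le4$ is infinite.
\end{theorem}

\subsection{Estimates for Malliavin derivatives}
We drop $\e$ from $X_{\e,s}$ and $\X_{\e,s}$. In this subsection $C$ is structural and independent of $p$, while $C_p$ may also depend on $p$. Put
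$$v_t=\int_0^t|\bar\sigma_s|^2ds,\qquad w_t=\int_0^tv_sds,\qquad\lambda_t=\lambda(\Sigma_t).$$
The functions $\bar\sigma$, $\Phi$ and $\Phi^{-1}$ are bounded, and $\Sigma_t\ge\Phi_{s,t}\Sigma_s\Phi_{s,t}^\top$ for $s\le t$. Hence
\begin{equation}\label{det}
C^{-1}v_t\le\tr\Sigma_t\le Cv_t,\qquad v_t\le C,\qquad\lambda_s\le C\lambda_t\quad(s\le t).
\end{equation}

It is standard that $X_t\in\DD^{2,p}$ for all $p$, and that its derivatives solve the differentiated equations; see \cite[Section 2.2]{Nua} and \cite[Section 4.1]{DH}. In particular, for $r\le t$,
$$D_r\X_t=J_{r,t}\,\sigma(r,X_r),\qquad D_rU_t=\Phi_{r,t}\bar\sigma_r,$$
where $J_{r,t}=J_{0,t}J_{0,r}^{-1}$ is the Jacobian of the flow. Both $J_{0,\cdot}$ and its inverse solve linear equations with bounded coefficients. So $\Lambda:=\sup_{r\le s\le T}(|J_{r,s}|+|J_{r,s}^{-1}|)$ satisfies $\|\Lambda\|_p\le C_p$. Since $\Gamma_{\X_t}\ge J_{s,t}\Gamma_{\X_s}J_{s,t}^\top$,
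\begin{equation}\label{mono}
\lambda(\Gamma_{\X_t})\ge\Lambda^{-2}\lambda(\Gamma_{\X_s}),\qquad s\le t .
\end{equation}

We need estimates that are proportional to the noise actually present, and we need to know how one of them depends on $p$. Both come from a moment inequality of Zakai's type \cite{Zak}.

\begin{lemma}\label{lin}
Let $d\xi=\alpha\,ds+\eta\,dB$ on $[r,T]$, with $|\alpha|\le L|\xi|+g$ and $|\eta|\le\e L|\xi|+h$. Suppose that $\xi,g,h$ have bounded moments of every order. Then, for $p\ge2$ and $a=2L^2p\e^2$,
$$\|\xi_t\|_p^2\le Ce^{a(t-r)}\|\xi_r\|_p^2+C\int_r^te^{a(t-s)}\big(\|g_s\|_p^2+p\|h_s\|_p^2\big)ds .$$
\end{lemma}
\begin{proof}
For $\theta>0$ let $y_s=\|(\theta+|\xi_s|^2)^{1/2}\|_p^2$. By It\^o's formula and H\"older's inequality,
$$y'\le2\sqrt y\,\|\alpha\|_p+(p-1)\|\eta\|_p^2\le(2L+1+a)y+\|g\|_p^2+2p\|h\|_p^2 .$$
Apply Gronwall's lemma and let $\theta\to0$.
\end{proof}

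\begin{proposition}\label{P1}
There is a structural constant $C_1$ such that, for $p\ge2$, $\e\in(0,1)$ and $t\le T$,
\begin{align}
\|\X_t\|_p^2+\int_0^t\|D_r\X_t\|_p^2dr&\le C_pv_t,\label{Ea}\\
\|\X_t-U_t\|_{2,p}^2&\le C_p\e^2w_t,\label{Eb}\\
\|D\X_t-DU_t\|_p^2&\le A\int_0^te^{A(t-s)}\tr\Sigma_s\,ds,\qquad A=C_1p\e^2 .\label{Ec}
\end{align}
Moreover, $(\X_t-U_t)/\e\to V_t$ in every $\DD^{2,p}$ as $\e\to0$.
\end{proposition}
\begin{proof}
\emph{First derivatives.} Let $v^a_t=\int_0^te^{a(t-s)}|\bar\sigma_s|^2ds$. Lemma \ref{lin} with $g=0$ and $h=|\bar\sigma|$ gives $\|\X_t\|_p^2\le Cp\,v_t^a$.

For $s\ge r$, the difference $\Delta_{r,s}=D_r\X_s-D_rU_s$ satisfies $|\Delta_{r,r}|\le\e L|\X_r|$ and
$$d\Delta_{r,s}=\big(b'\Delta_{r,s}+(b'-\bar b'_s)D_rU_s\big)ds+\e\sigma'[\Delta_{r,s}+D_rU_s]dB_s .$$
Here and below, unbarred coefficients are evaluated at $(s,X_s)$. The lemma with $g_s=C\e|\X_s||\bar\sigma_r|$ and $h_s=C\e|\bar\sigma_r|$ yields
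\begin{equation}\label{Delta}
\|\Delta_{r,t}\|_p^2\le Cp\e^2\Big(e^{a(t-r)}v_r^a+|\bar\sigma_r|^2\int_r^te^{a(t-s)}(v_s^a+1)ds\Big).
\end{equation}
We integrate in $r$, using $v_s\le C$, $v_s\le v^a_s$ and $ue^{au}\le\int_0^ue^{2ay}dy$. This gives
\begin{align*}
\int_0^t\|\Delta_{r,t}\|_p^2dr&\le Cp\e^2\int_0^te^{a(t-s)}v_s^ads\\
&=Cp\e^2\int_0^t(t-r)e^{a(t-r)}|\bar\sigma_r|^2dr\le Cp\e^2\int_0^te^{2a(t-s)}v_sds .
\end{align*}
By Minkowski's inequality, the left side dominates $\|D\X_t-DU_t\|_p^2$. This proves \eqref{Ec}, \eqref{Ea}, and the first derivative part of \eqref{Eb}.

\emph{The other two parts of \eqref{Eb}.} By Taylor's formula, $R_s=(\X_s-U_s)/\e$ satisfies $R_0=0$ and
\begin{multline}\label{Req}
dR_s=\Big(\bar b'_sR_s+\int_0^1(1-y)\,b''(s,x_s+y\e\X_s)[\X_s,\X_s]dy\Big)ds\\
+\Big(\int_0^1\sigma'(s,x_s+y\e\X_s)[\X_s]dy\Big)dB_s .
\end{multline}
Hence $\|R_t\|_p^2\le C_p\int_0^t(v_s^2+v_s)ds\le C_pw_t$.

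For $\theta<r\le s$, let $\xi_s=D_\theta D_rR_s=\e^{-1}D_\theta D_r\X_s$. Then $\xi_r=\sigma'(r,X_r)[D_\theta\X_r]$ and
\begin{equation}\label{xieq}
d\xi_s=\big(b'\xi_s+b''[D_\theta\X_s,D_r\X_s]\big)ds+\e\big(\sigma'[\xi_s]+\sigma''[D_\theta\X_s,D_r\X_s]\big)dB_s .
\end{equation}
The lemma gives
$$\|\xi_t\|_p^2\le C_p\|D_\theta\X_r\|_p^2+C_p\int_r^t\|D_\theta\X_s\|_{2p}^2\|D_r\X_s\|_{2p}^2ds .$$
Integrate over $\theta<r$, and use \eqref{Ea} and the symmetry of $D^2R_t$. We obtain $\|D^2R_t\|_p^2\le C_p\int_0^t(v_s+v_s^2)ds\le C_pw_t$, which completes \eqref{Eb}.

\emph{Convergence.} By \eqref{Eb} and \eqref{Delta}, $\X_s\to U_s$ and $D_r\X_s\to D_rU_s$ in every $L^p$, uniformly in $r$ and $s$. The functions $b',b'',\sigma'$ are bounded and continuous in $x$. By dominated convergence, the source terms in \eqref{Req} tend in $L^2(\Omega\times[0,T])$ to $\frac12\bar b''_s[U_s,U_s]$ and $\bar\sigma'_s[U_s]$. The lemma, applied to $R-V$, gives $R_t\to V_t$ in $L^2$.

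Similarly, let $\xi^0$ solve $\dot\xi^0_s=\bar b'_s\xi^0_s+\bar b''_s[D_\theta U_s,D_rU_s]$ with $\xi^0_r=\bar\sigma'_r[D_\theta U_r]$. The lemma, applied to $\xi-\xi^0$, gives $\|\xi_t-\xi_t^0\|_2\to0$, boundedly in $(\theta,r)$. So $D^2R_t$ converges in $L^2$. The chaos expansion shows that $\|DG\|_2^2\le\|G\|_2^2+\|D^2G\|_2^2$ for $G\in\DD^{2,2}$. Hence $R_t\to V_t$ in $\DD^{2,2}$, and by \eqref{Eb} in every $\DD^{2,p}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Put $F=\X_t/\beta_t$ and $Z=U_t/\beta_t$, so that $I(F\|Z)=\beta_t^2I(\X_t\|U_t)$. We have
$$\Gamma_F\ge\beta_t^{-2}\Lambda^{-2}\int_0^t\sigma^2(r,X_r)dr .$$
Lemma A with $\psi=1$, together with \eqref{det}, gives $\|\Gamma_F^{-1}\|_p\le C_p$. By \eqref{Eb},
$$\|F-Z\|_{2,12}^2\le C\e^2w_t/v_t\le C\e^2t\le CT .$$
Theorem \ref{G1} and \eqref{det} now give \eqref{main}.

By Proposition \ref{P1}, Theorem \ref{G2} applies with $R=V_t/\beta_t$. Here $\mu=EV_t/\beta_t=m_t/\beta_t$ and $\tau=3\Cov(V_t,U_t^2)/\beta_t^3$. Let $h=DU_t$. By duality, $\Cov(V_t,U_t^2)=\langle D^2V_t,h\otimes h\rangle$. This is twice the coefficient of $y^2$ in $V_t$ after $dB_s$ is replaced by $dB_s+y\Phi_{s,t}\bar\sigma_sds$. That shift changes $U_s$ into $U_s+y\Phi_{s,t}\beta_s^2$. Therefore
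$$\Cov(V_t,U_t^2)=\int_0^t\Phi_{s,t}^3\big(\bar b''_s\beta_s^4+2\bar\sigma_s\bar\sigma'_s\beta_s^2\big)ds=\frac{k_t}3,$$
and \eqref{mainlim} follows.\hfill$\square$

\subsection{Proof of Theorem \ref{T2}}
Comparing $\Gamma_{\X_t}$ with $\Sigma_t$ at time $t$ alone gives no negative moment. Instead, we compare them at an earlier time, chosen according to the size of the tail probability to be bounded.

\begin{proposition}\label{P2}
Let $q\ge1$ and $0<74\,C_1q\,\e^2K_t\le1$. Then $\lambda_t>0$ and $\|\lambda_t/\lambda(\Gamma_{\X_t})\|_q\le C_q$.
\end{proposition}
\begin{proof}
Since $0<K_t<\infty$, some $s\le t$ has $0<\kappa_s<\infty$. So $\lambda_t>0$ by \eqref{det}.

Fix $p\ge2$ and put $A=C_1p\e^2$. Let $s$ maximize the continuous function $r\mapsto\lambda_re^{-37AK_r}$ on $[0,t]$. Then
$$\lambda_s\ge\lambda_te^{-37AK_t},\qquad\lambda_r\le\lambda_se^{-37A(K_s-K_r)}\quad(r\le s).$$
If $\Sigma_r\ne0$, then $\kappa\ge1$ on $[r,s]$, so $s-r\le K_s-K_r$. Also $\tr\Sigma_r=\kappa_r\lambda_r$ for almost every $r\le t$. Thus \eqref{Ec} gives
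$$\|D\X_s-DU_s\|_p^2\le A\lambda_s\int_0^se^{-36A(K_s-K_r)}\kappa_rdr\le\frac{\lambda_s}{36}.$$
By Markov's inequality, $|D\X_s-DU_s|\le\frac12\sqrt{\lambda_s}$ outside an event of probability at most $3^{-p}$. Outside that event $\lambda(\Gamma_{\X_s})\ge\lambda_s/4$, and by \eqref{mono}
$$\zeta:=\frac{\lambda_t}{4\Lambda^2\lambda(\Gamma_{\X_t})}\le e^{37AK_t}\le e^{p/(2q)} .$$
The variable $\zeta$ does not depend on $p$. Hence $P(\zeta^{2q}>e^p)\le3^{-p}$ for all $p\ge2$, and $E\zeta^{2q}\le e^2+\int_2^\infty(e/3)^pdp$. The Cauchy--Schwarz inequality removes the factor $\Lambda^2$.
\end{proof}

The next proof uses Norris's argument when $\e$ is not too small compared with the level considered, and closeness to the Gaussian limit otherwise. Combining two such estimates is a classical device in small time heat kernel asymptotics; see \cite{Wat,BA}.

\begin{proposition}\label{P3}
In case {\rm(ii)} of Theorem \ref{T2}{\rm(b)}, there is $\e_0>0$ such that $\sup_{\e<\e_0}\|\Gamma_{\X_t}^{-1}\|_p<\infty$ for every $p$.
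\end{proposition}
\begin{proof}
Let $b_\e=b-\frac{\e^2}2\sum_j\sigma_j'\sigma_j$, and define $\mathcal W^\e_n$ like $\mathcal W_n$ with $b_\e$ in place of $b$. By continuity there are $\e_0,c>0$ such that $\max_{W\in\mathcal W_\ell^\e}|\xi\cdot W(X_0)|\ge c$ for all $\e<\e_0$ and all unit vectors $\xi$.

Call a family of events depending on $h\in(0,1)$ \emph{negligible} if their probability is $O(h^n)$ for every $n$, uniformly in $\e<\e_0$ and $\xi$. Write
$$\Gamma_{\X_t}=J_{0,t}QJ_{0,t}^\top,\qquad Q=\int_0^tJ_{0,s}^{-1}\,\sigma\sigma^\top(X_s)\,(J_{0,s}^{-1})^\top ds .$$
It suffices to show that $\{\lambda(Q)<h/2\}$ is negligible. Let $\nu=200^{-\ell-1}$ and let $h$ be small.

\emph{Case $\e^2<h^\nu$.} If $\lambda(Q)<h$ and $\Lambda\le h^{-1/4}$, then $\lambda(\Gamma_{\X_t})\le\sqrt h\le\lambda_t/4$. This forces $|D\X_t-DU_t|\ge\frac12\sqrt{\lambda_t}$. By \eqref{Eb}, the latter has probability $O(\e^p)=O(h^{p\nu/2})$ for every $p$. The event $\{\Lambda>h^{-1/4}\}$ is also negligible.

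\emph{Case $\e^2\ge h^\nu$.} Put $z_W(s)=\xi\cdot J_{0,s}^{-1}W(X_s)$ and $n(W)=\int_0^tz_W^2ds$. By It\^o's formula,
$$dz_W=\Big(z_{[b_\e,W]}+\frac{\e^2}2\sum_jz_{[\sigma_j,[\sigma_j,W]]}\Big)ds+\e\sum_jz_{[\sigma_j,W]}dB^j .$$
For every iterated bracket $W$, the moments of $\sup_s|z_W|$ are bounded uniformly in $\e$ and $\xi$. So \eqref{norris} applies with uniform constants.

Let $\alpha\ge200\nu$ and suppose that $n(W)<h^\alpha$. Outside a negligible event, the squared $L^2[0,t]$ norm of the drift of $z_W$ is less than $h^{\alpha/9}$, and
$$n([\sigma_j,W])<h^{\alpha/9-\nu}\le h^{\alpha/18}.$$
A second application of \eqref{norris} gives $\e^2n([\sigma_j,[\sigma_j,W]])<h^{\alpha/162}$. Consequently $n([b_\e,W])\le Ch^{\alpha/162}<h^{\alpha/200}$.

Start from $\xi^\top Q\xi=\sum_jn(\sigma_j)<h$ and repeat this step $\ell$ times. Outside a negligible event, $n(W)<h^\nu$ for all $W\in\mathcal W^\e_\ell$. One of these fields has $|z_W(0)|\ge c$, so $z_W$ must move by $c/2$ before time $4h^\nu/c^2$. This is negligible by the Burkholder--Davis--Gundy inequality. Thus $\{\xi^\top Q\xi<h\}$ is negligible.

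Finally, $\{|Q|>1/h\}$ is negligible. On its complement, $\lambda(Q)<h/2$ implies $\xi^\top Q\xi<h$ for some $\xi$ in a fixed $h^2/4$-net of the sphere. The net can be taken with $O(h^{-2d})$ points, and a union bound finishes the proof.
\end{proof}

\noindent\emph{Proof of Theorem \ref{T2}.} Put $F=\Sigma_t^{-1/2}\X_t$ and $Z=\Sigma_t^{-1/2}U_t$.

(a) Since $\Sigma_t\ne0$, we have $K_t>0$. Given $q$, choose $t'\le t$ with $0<74C_1qK_{t'}\le1$. Proposition \ref{P2} at time $t'$ and \eqref{mono} show that $\Gamma_F^{-1}$ is bounded in every $L^p$, uniformly in $\e\in(0,1)$. The first claim follows from Theorem \ref{G1} and \eqref{Eb}.

Now let $\e^2K_t\le c:=(74\cdot24\,C_1)^{-1}$. By \eqref{det}, $w_t\le C\int_0^t\kappa_s\lambda_sds\le CK_t\lambda_t$. So \eqref{Eb} gives
$$\|F-Z\|_{2,12}^2\le C\e^2w_t/\lambda_t\le C\e^2K_t\le C .$$
For a unit vector $\xi$,
$$|\xi\cdot DU_t|\le|\xi\cdot D\X_t|\,\big(1+|D\X_t-DU_t|\,\lambda(\Gamma_{\X_t})^{-1/2}\big).$$
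The last factor therefore bounds $\lambda(\Gamma_F)^{-1/2}$. By Proposition \ref{P2} with $q=24$,
$$\|\Gamma_F^{-1}\|_{12}\le C\big(1+\|D\X_t-DU_t\|_{48}^2\,\|\lambda(\Gamma_{\X_t})^{-1}\|_{24}\big)\le C(1+\e^2w_t/\lambda_t)\le C .$$
Theorem \ref{G1} gives \eqref{multi}.

(b) In cases (i) and (ii), Theorem \ref{G2} applies, by Proposition \ref{P1} and the bounds on $\Gamma_F^{-1}$ just obtained. It remains to see that (iii) implies (ii). If H\"ormander's condition fails, some $\xi\ne0$ is orthogonal to $W(X_0)$ for all $W\in\bigcup_n\mathcal W_n$. We have
$$\frac d{ds}\Phi_{0,s}^{-1}W(x_s)=\Phi_{0,s}^{-1}[b,W](x_s).$$
So all derivatives at $0$ of the analytic functions $s\mapsto\xi\cdot\Phi_{0,s}^{-1}\sigma_j(x_s)$ vanish. These functions are then identically zero, and $\Sigma_t$ is singular, contrary to the hypothesis.\hfill$\square$

\subsection{Proof of Theorem \ref{T3}}
Constants may now depend on $f$. By $(A_3)$, $\gamma_t^2=\int_0^t\bar\sigma_r^2\big(\int_r^t\bar f'_s\Phi_{r,s}ds\big)^2dr$ is comparable to
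$$\int_0^t(t-r)^2\bar\sigma_r^2dr=2\int_0^tw_sds .$$
In dimension one $J_{r,s}>0$, so
$$|D_r\tilde Y_{\e,t}|=|\sigma(r,X_r)|\int_r^tf'(s,X_s)J_{r,s}ds\ge(\inf f')\,\Lambda^{-1}(t-r)|\sigma(r,X_r)| .$$
Lemma A with $\psi(r)=t-r$ gives $\|\Gamma_F^{-1}\|_p\le C_p$ for $F=\tilde Y_{\e,t}/\gamma_t$.

Next, $\tilde Y_{\e,t}-\hat U_t=\e\int_0^tG_sds$, where, with $R_s=(\X_s-U_s)/\e$,
\begin{align*}
G_s&=\bar f'_sR_s+\X_s^2\int_0^1(1-y)f''(s,x_s+y\e\X_s)dy,\\
DG_s&=\bar f'_sDR_s+\X_s\,D\X_s\int_0^1f''(s,x_s+y\e\X_s)dy,\\
D^2G_s&=f'(s,X_s)D^2R_s+f''(s,X_s)\,D\X_s\otimes D\X_s .
\end{align*}
Note that $v_s^2=2\int_0^sv_r\bar\sigma_r^2dr\le Cw_s$. Proposition \ref{P1} therefore gives $\|G_s\|_{2,p}\le C_p(\sqrt{w_s}+v_s)\le C_p\sqrt{w_s}$. It follows that
$$\|\tilde Y_{\e,t}-\hat U_t\|_{2,p}^2\le C_p\e^2t\int_0^tw_sds\le C_p\e^2t\gamma_t^2,$$
and Theorem \ref{G1} proves the bound. The same three formulas show that $G_s\to\bar f'_sV_s+\frac12\bar f''_sU_s^2$ in $\DD^{2,2}$, boundedly in $s$. Theorem \ref{G2} with $R=\hat V_t/\gamma_t$ gives the limit.\hfill$\square$

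\subsection{Proof of Theorem \ref{T4}}
Let $F_\e=\Sigma_t^{-1/2}\X_{\e,t}$, now for $|\e|<1$, with $F_0=Z$. Let $\varphi$ be the density of $Z$. We start from the density expansion of Watanabe \cite{Wat} and recall its derivation.

Under $(A_4)$, the map $\e\mapsto X_{\e,t}$ is $C^\infty$ with values in every $\DD^{k,p}$, and its derivatives solve the differentiated equations. So $\e\mapsto F_\e$ is $C^\infty$ as well. At $\e=0$ each of these equations has a deterministic linear part, and its source terms are polynomials in the lower derivatives. By induction, every derivative of $F_\e$ at $0$ has a finite chaos expansion. The conditional expectation given $Z$ of such a variable is a polynomial in $Z$. Taylor's formula therefore provides polynomials $q_0=1,q_1,q_2,\dots$ such that
$$\Big|Ee^{i\xi\cdot F_\e}-\int e^{i\xi\cdot z}\pi_\e(z)\varphi(z)dz\Big|\le C|\e|^{n+1}(1+|\xi|)^{n+1},\qquad\pi_\e=\sum_{k\le n}\e^kq_k .$$
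Since $F_{-\e}$ has the law of $-F_\e$, we have $q_k(-z)=(-1)^kq_k(z)$.

We have shown that $\Gamma_{F_\e}^{-1}$ is bounded in every $L^p$ for small $\e>0$. Repeated integration by parts \cite[Proposition 2.1.4]{Nua} then gives $|Ee^{i\xi\cdot F_\e}|\le C_j(1+|\xi|)^{-j}$ for every $j$. By Fourier inversion, split at $|\xi|=\e^{-1/2}$,
$$\|p_{F_\e}-\pi_\e\varphi\|_\infty+\|\nabla(p_{F_\e}-\pi_\e\varphi)\|_\infty\le C\e^{(n-d)/2}.$$

Fix an integer $M\ge2$, take $n=4M+d+2$, and let $\mathcal B=\{|z|^2\le2M\log(1/\e)\}$. With $g=p_{F_\e}/\varphi$ we have $\Ist=\int(|\nabla g|^2/g)\varphi\,dz$. On $\mathcal B$ we have $\varphi\ge c\e^M$, so $|g-\pi_\e|+|\nabla g-\nabla\pi_\e|\le C\e^M$. Every polynomial is bounded on $\mathcal B$ by a power of $\log(1/\e)$. Hence, uniformly on $\mathcal B$,
$$\frac{|\nabla g|^2}{g}=\sum_{k<M}\e^kP_k+O(\e^{M-1}),$$
where the polynomials $P_k$ are the coefficients of the formal series $|\sum\e^k\nabla q_k|^2/\sum\e^kq_k$. They satisfy $P_0=0$ and $P_k(-z)=(-1)^kP_k(z)$.

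By \eqref{score}, $\rho_{F_\e}(F_\e)+F_\e$ is bounded in $L^4$. Since $\|F_\e-Z\|_p\le C_p\e$ for all $p$, we also have $P(F_\e\notin\mathcal B)=O(\e^{M/2})$. So $\mathcal B^c$ contributes $O(\e^{M/4})$ to $\Ist$, and likewise to each $\int P_k\varphi$. We conclude that
$$\Ist=\sum_{k<M}\e^kE[P_k(Z)]+O(\e^{M/4}).$$
The odd terms vanish, and $M$ is arbitrary.\hfill$\square$

\subsection{Proof of Theorem \ref{T5}}
In all three parts $X_0=0$.

\medskip
(a) Let $b=0$ and $\sigma=1$ on $[0,1)$, and put $t_n=2-2^{1-n}$ for $n\ge1$. On the intervals $[t_n,t_{n+1})$ use one of the following two choices, the same for all $n$:
$$\text{(I)}\quad b=0,\ \ \sigma=h_n\sqrt{1+\eta_n\cos(x/h_n)};\qquad\quad
\text{(II)}\quad b=h_n\eta_n\sin(x/h_n),\ \ \sigma=0 .$$
Here $\eta_n=\omega(h_n)\le\frac12$. The first derivatives are at most $C\eta_n$ and the second at most $C\eta_n/h_n$. By concavity, $\eta_n\min(1,y/h_n)\le\omega(y)$, so $b'$ and $\sigma'$ have the required modulus. Clearly $\beta_s>0$ for $s>0$.

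We choose $h_n$ inductively, starting from $h_0=\frac12$. Once $h_1,\dots,h_{n-1}$ are fixed, $(A_1)$--$(A_2)$ hold up to time $t_n$. By Theorem \ref{T1} and \eqref{dual}, there is $M_n\ge1$ such that
$$|E\cos(\xi X_{t_n})|\le\frac{M_n}{\e\xi},\qquad\xi>0,\ \e\in(0,1).$$
Choose $h_n\le h_{n-1}^2$ so small that $\eta_n\le\frac12$ and $2^{-n}\eta_n/h_n\ge nM_n$. In particular $M_nh_n\to0$.

Fix $\e$, and let $\phi(s)=E\cos(X_s/h_n)$ and $\chi(s)=E\cos(2X_s/h_n)$. On $[t_n,t_{n+1}]$, It\^o's formula gives $|\chi'|\le3$. So $|\chi|\le M_nh_n/\e+3\cdot2^{-n}\le\frac12$ there, for large $n$. On the same interval,
$$\phi'=-\frac{\e^2}2\phi-\frac{\e^2\eta_n}4(1+\chi)\quad\text{in case (I)},\qquad\phi'=-\frac{\eta_n}2(1-\chi)\quad\text{in case (II)}.$$
In both cases $\phi(t_{n+1})\le M_nh_n/\e-\e^22^{-n}\eta_n/16$. On $[t_{n+1},2]$ we have $|\phi'|\le h_{n+1}/h_n\le h_n$. Therefore
$$-h_n^{-1}E\cos(X_2/h_n)\ge M_n\Big(\frac{n\e^2}{16}-\frac1\e\Big)-1\longrightarrow\infty .$$
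By \eqref{dual}, $I(\X_{\e,2}\|U_2)=\infty$.

\medskip
(b) Let $f(x)=e^{-1/x}$ for $x>0$ and $f(x)=0$ otherwise. Consider
$$dX^{(1)}=ds+\e\,dB,\qquad dX^{(2)}=f(X^{(1)})\,ds .$$
The components of $D_rU_t=(1,f(t)-f(r))$ are linearly independent in $L^2[0,t]$. So $\Sigma_t$ is invertible for every $t>0$.

By Girsanov's theorem and the reflection principle, for small $y>0$,
$$P\Big(\sup_{s\le t}X^{(1)}_s\le y\Big)\ge c\,P\Big(\sup_{s\le t}B_s\le y/\e,\ B_t\ge-1\Big)\ge c'y,$$
where $c,c'>0$ depend on $\e$ and $t$. Thus $P(0\le X^{(2)}_t\le te^{-1/y})\ge c'y$. If the distance were finite, \eqref{dual} would give $P(0\le X_t^{(2)}\le l)\le Cl$ for all $l>0$. This is a contradiction. The example also shows that $\inf f'>0$ cannot be relaxed to $f'\ge0$ in Theorem \ref{T3}.

\medskip
(c) For $z\ge1/\e$, put $t=(\e z)^{-2}$ and $h=e^{-z^2}$. Take $b=0$ and
$$\sigma=\operatorname{diag}(1,h)\ \text{ for }s<th^2,\qquad\sigma=\operatorname{diag}(0,h+x^{(1)})\ \text{ for }s\ge th^2 .$$
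Then $\Sigma_s=\operatorname{diag}(s\wedge th^2,\,h^2s)$, and $\kappa_s=1+\min(h^{-2},t/s)$ for $0<s\le t$. Hence $\e^2K_t=2(1+z^2)/z^2\le4$, and $\Sigma_t=th^2\,\Id$.

Let $F=\X_t/(h\sqrt t)$. Its first component $F^{(1)}$ is standard normal. Given $F^{(1)}$, the second is centered normal with variance
$$\Theta=h^2+(1-h^2)(1+F^{(1)}/z)^2 .$$
The second component of the score is therefore $-F^{(2)}/\Theta$, and
$$\Ist(\X_t\|U_t)\ge E\big[\Theta(1-\Theta^{-1})^2\big]\ge E[\Theta^{-1}]-2\ge\frac{P(0\le F^{(1)}+z\le zh)}{2h^2}-2\ge\frac{ze^{z^2/2}}{2\sqrt{2\pi}}-2 .$$
Let $z\to\infty$.\hfill$\square$

\section*{Appendix. Negative moments of the accumulated noise}
If the solution receives very little noise, it stays very close to $x_s$. But near $x_s$ it receives about as much noise as $x_s$ would. The following lemma makes this quantitative.

\medskip
\noindent\textbf{Lemma A.} \emph{Let $d=d'=1$. Let $\psi$ be $C^1$ and non-increasing on $[0,t]$, and positive on $[0,t)$. Put
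$$S=\int_0^t\psi^2(r)\sigma^2(r,X_{\e,r})dr,\qquad S_0=\int_0^t\psi^2(r)\sigma^2(r,x_r)dr,$$
and suppose that $S_0>0$. Then
$$P(S\le yS_0)\le2\exp\Big(-\frac1{32L^2e^{2LT}\e^2t\,y}\Big),\qquad0<y\le\frac14 .$$
Consequently $\|S_0/S\|_p\le C_p$ for all $p\ge1$ and $\e\in(0,1)$, with $C_p$ depending only on $p,L,T$.}

\begin{proof}
Let $M_s=\int_0^s\sigma(r,X_r)dB_r$ and $\hat M_s=\int_0^s\psi\,dM$, and put $\hat M^*=\sup_{s\le t}|\hat M_s|$. Then $\langle\hat M\rangle_t=S$. For $s<t$, integration by parts gives
$$M_s=\frac{\hat M_s}{\psi(s)}-\int_0^s\hat M_r\,d\Big(\frac1{\psi(r)}\Big).$$
Since $1/\psi$ is non-decreasing, $\sup_{r\le s}|M_r|\le2\hat M^*/\psi(s)$. By Gronwall's lemma, $|X_s-x_s|\le\e e^{LT}\sup_{r\le s}|M_r|$. Hence
$$\psi(s)\,|\sigma(s,X_s)-\sigma(s,x_s)|\le2Le^{LT}\e\,\hat M^* .$$
The triangle inequality in $L^2[0,t]$ now yields the pathwise bound
$$\sqrt{S_0}\le\sqrt S+2Le^{LT}\e\sqrt t\,\hat M^* .$$
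On $\{S\le yS_0\}$ we therefore have $\hat M^*\ge l:=\sqrt{S_0}/(4Le^{LT}\e\sqrt t)$, while $\langle\hat M\rangle_t\le yS_0$. By the exponential inequality for continuous martingales, this event has probability at most $2\exp(-l^2/(2yS_0))$, which is the stated bound. Integrating the tail gives the moments.
\end{proof}

If $\beta_t=0$, then $X_{\e,s}=x_s$ on $[0,t]$ by uniqueness, and $S=0$. So the hypothesis $\mathcal N<\infty$ in \eqref{old} is equivalent to $\beta_t>0$, whatever $p_0$ is.

\end{document}
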